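\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{Exactly Bound State of a Photon at Crossed Phase Slips in a Gapless
2D Lattice of Cylinders with Arbitrarily Low Dielectric Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square lattice of circular cylinders with a low contrast,
$\delta=\delta\epsilon/\epsilon_0$, is studied in the presence of two
perpendicular $\pi/2$ phase slips. Apalkov and Raikh found that, near a
``magic'' radius of the cylinders, the crossing of the slips holds a leaky
mode with a quality factor $Q\propto\delta^{-3}$. We prove that the leakage
can be removed completely by changing nothing but the radii. For every
sufficiently small $\delta\neq0$ there are small corrections to the radii,
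falling off exponentially away from the crossing, for which the TM wave
equation has an exact, exponentially localized solution. Its frequency lies
in the interior of a band of propagating waves. If only the cylinders within
$N$ periods of the crossing are corrected, $Q$ grows at least exponentially
with $N$, at a rate independent of the contrast.
\end{abstract}

\maketitle

{\em Introduction}.--A cavity in a photonic crystal normally owes its lifetime
to a bandgap~\cite{yablonovitch,john}, and a simple lattice opens a gap only at
a high contrast of the dielectric constant. Without a gap, a mode of infinite
lifetime must be a bound state in the continuum~\cite{hsu}. Two mechanisms are
commonly used to confine such a state in all directions.

The first is {\em separability}~\cite{watts,rivera}. It works at any contrast.
However, a profile $\epsilon_1(x)+\epsilon_2(y)$ modulated in both directions
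takes at least three values, so it cannot describe cylinders in a uniform
host. Concentric Bragg resonators~\cite{xu} are separable with two materials,
but they are not lattices. The second mechanism is {\em symmetry}. The corner
states of Refs.~\cite{benalcazar,cerjan} are protected with the help of a
chiral symmetry, which a dielectric crystal generally lacks. Vaidya
{\em et al.}~\cite{vaidya} found numerically an exponentially confined state at
a point defect in a lattice of rods with contrast $4:1$. It requires a
spectrally isolated degeneracy of two bands, which they obtained for contrasts
down to about $3:1$. This approach has recently been carried over to three
dimensions, with contrast $11:1$ and a power-law tail of the mode~\cite{shi}.

For low contrast the closest result is that of Apalkov and Raikh~\cite{AR}.
They considered two crossed phase slips in a square lattice of cylinders with
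period $a$, and noticed that the leading nonseparable harmonic of
$\epsilon(x,y)$ vanishes at the magic radius
$r_c=\mu a/(2^{3/2}\pi)\approx0.431a$. Here $\mu\approx3.832$ is the first
positive zero of the Bessel function $J_1$. After optimizing the common radius
of the cylinders within perturbation theory, they arrived at a finite quality
factor
\begin{equation}
Q_m\approx0.4\cdot10^{6}\,\delta^{-3},\qquad \delta=\delta\epsilon/\epsilon_0,
\label{AR}
\end{equation}
where $\epsilon_0$ and $\epsilon_0+\delta\epsilon$ are the dielectric constants
of the host and of the cylinders.

Below we prove that the same structure admits $Q=\infty$ once the radii are
allowed to differ slightly from each other. The cylinders stay circular and
stay on their sites. Adjusting a cavity so as to reduce its radiation is a
familiar idea~\cite{johnson,akahane}, and Nazarov~\cite{nazarov} used fine
tuning to obtain exact embedded eigenvalues in waveguides, where the number of
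open channels is finite. Here the channels form a continuum, and all of them
must be closed with one parameter per cylinder.

{\em Qualitative Consideration}.--We set $a=1$. The cylinders are centered at
the points $\bx_j=(\pm(n+\frac34),\pm(m+\frac34))$, $n,m=0,1,\ldots$, with all
four choices of signs. Thus a strip half a period wide is inserted along each
axis, which is the $\pi/2$ slip of Ref.~\cite{AR}. (Cutting a periodic
$\epsilon$ along the axes also leaves slivers of cylinders in these strips.
The derivation is the same whether they are kept or removed.) The radius of
the $j$th cylinder is $r+h_j$, and we write $d_j=|x_j|+|y_j|$.

To zeroth order in $\delta$ the mode is a standing wave,
$u_0=\cos\pi x\cos\pi y$ for $\delta>0$ and $u_0=\sin\pi x\sin\pi y$ for
$\delta<0$. It consists of four {\em Bragg waves} with wave vectors
$\bg_1=-\bg_3=(\pi,\pi)$ and $\bg_2=-\bg_4=(-\pi,\pi)$, of length
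$k=\sqrt2\pi$. Light can leak from the interior of the quadrants, from the
slip lines, and from their crossing. We will see that a proper choice of the
common radius $r$ stops the first two kinds of leakage {\em exactly}. What
remains is a source a few periods in size, which radiates in all directions.

A correction $h_j$ adds a ring source of strength proportional to $h_ju_0$.
Such rings cannot cancel a wave whose overlap with every ring is zero. A single
plane wave always has a nonzero overlap. The Bragg waves, however, differ by
reciprocal lattice vectors, so that in a perfect lattice all the rings couple
to the same combination of their four amplitudes, and three combinations
escape. The key point is that {\em the slips themselves remove this
obstruction}. The four quadrants are shifted against each other and couple to
four independent combinations.

The precise result is as follows. There are positive constants $R_0$, $c_0$,
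$C$, and functions of $\delta$,
\begin{equation}
r=r_c+O(\delta),\qquad
\lambda\equiv\frac{\epsilon_0\omega^2}{c^2}=2\pi^2(1-\pi r_c^2\delta)+O(\delta^2),
\qquad
\gamma=\pi r_cJ_1(2\pi r_c)\,|\delta|+O(\delta^2),
\label{par}
\end{equation}
with the following property. For any $\delta\neq0$ and any length $R$ with
$R_0\le R\le c_0/|\delta|$, there are corrections obeying
\begin{equation}
\sum_jh_j^2\,e^{d_j/R}\le\frac CR,
\label{h}
\end{equation}
for which the TM wave equation at the real frequency $\omega$ has an exact
solution
\begin{equation}
u(x,y)=e^{-\gamma(|x|+|y|)}\left[u_0(x,y)+O(|\delta|R^{1/2})\right].
\label{mode}
\end{equation}
The bound on the remainder holds in mean square, together with the gradient,
uniformly on all unit discs. The frequency is in the interior of the
continuum. Equation~(\ref{mode}) is the central result of this paper: it
replaces Eq.~(\ref{AR}) by $Q=\infty$.

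The length $R$ is at our disposal. For $R=c_0/|\delta|$ all the corrections
are $O(|\delta|^{1/2})$. For $R=R_0$ they are concentrated in a region that
does not grow as $\delta\to0$, although the size of the mode,
$\gamma^{-1}\approx1.7/|\delta|$, does.

Suppose now that $h_j$ is replaced by zero for $d_j>N$. Then a field launched
at rest with the profile $u$ differs from $u\cos\omega t$, in relative
root-mean-square norm, by at most $\omega t/Q$ at all times $t>0$, where
\begin{equation}
Q\ge C^{-1}\delta^{-2}e^{N/R}.
\label{Q}
\end{equation}
Hence Eq.~(\ref{AR}), or any other power of $1/|\delta|$, is exceeded by
correcting only $O(\ln^2|\delta|)$ of the $\sim\delta^{-2}$ cylinders that the
mode covers.

{\em Derivation of Eqs.~(\ref{par})--(\ref{Q})}.--We take $\delta>0$ and list
the changes for $\delta<0$ at the end. Put $\eta=\lambda\delta$,
$\lambda=k^2+\eta\Lambda$, and $\gamma=\eta\Gamma$. The electric field, directed
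along the cylinders, obeys
\begin{equation}
Lu+\eta(\Lambda+\chi_h)u=0,\qquad L=\nabla^2+k^2,
\label{wave}
\end{equation}
where $\chi_h$ equals 1 in the cylinders and 0 outside. For $h=0$ we denote it
by $\chi$. We use $\eta$ as the small parameter. Since $\Lambda(\eta)$ will be
continuously differentiable, $\delta=\eta/\lambda$ runs over all small values.

The symbol $\|\cdot\|$ stands for the $L^2$ norm of a function or the $\ell^2$
norm of a sequence, and $\|\cdot\|_{\pm1}$ for the norms of the Sobolev spaces
$H^{\pm1}$. A {\em local} norm is taken over a unit disc. Constants $C$ do not
depend on $\eta$, $R$, or the auxiliary parameters, unless a subscript says so.

The dependence on the radii is controlled by the integrals
$I_j(\varrho;v,\phi)=\oint_{|\bx-\bx_j|=\varrho}v\phi\,dl$. For
$\varrho,\varrho'\in(0.40,0.46)$,
\begin{equation}
|I_j(\varrho)|\le C\|v\|_1\|\phi\|_1,\qquad
|I_j(\varrho)-I_j(\varrho')|\le C|\varrho-\varrho'|^{1/2}\|v\|_1\|\phi\|_1,
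\label{ring}
\end{equation}
with the norms taken over the annulus $0.40<|\bx-\bx_j|<0.46$. This follows from
the one-dimensional Sobolev inequality along each radius and the
Cauchy--Schwarz inequality in the angle. In particular, multiplication by
$\chi$, as an operator from $H^1$ to $H^{-1}$, is continuously differentiable
in $r$.

(i) We begin with the interior of a quadrant. Let $\chi_p$ describe the periodic
continuation of the lattice in the first quadrant. We look for an evanescent
Bloch wave $B=e^{-\gamma(x+y)}(u_0+\eta b)$, where $b$ changes sign under a unit
shift of $x$ or of $y$ and is symmetric under $x\leftrightarrow y$. It must
satisfy
\begin{equation}
Lb+\left[\Lambda+\chi_p+2\eta\Gamma^2-2\Gamma(\partial_x+\partial_y)\right]
(u_0+\eta b)=0.
\label{bulk}
\end{equation}
On such functions the kernel of $L$ is spanned by $u_0$, $u_1=\sin\pi(x+y)$,
and $u_2=\sin\pi x\sin\pi y$, and $L$ is invertible on the orthogonal
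complement. Write $b=\beta_1u_1+\beta_2u_2+b_\perp$, with $b_\perp$ in this
complement. At $\eta=0$ the projections of Eq.~(\ref{bulk}) on the kernel give
\begin{equation}
\Lambda=-\pi r^2,\qquad 2\pi\Gamma=rJ_1(2\pi r),\qquad rJ_1(2^{3/2}\pi r)=0,
\label{sec}
\end{equation}
and the rest of the equation determines $b_\perp$. The last condition is the
magic condition of Ref.~\cite{AR}. Its root $r_c$ is simple, so the Jacobian
with respect to $(r,\Lambda,\Gamma,b_\perp)$ is triangular and invertible. By
the implicit function theorem, Eq.~(\ref{bulk}) determines these four
quantities as continuously differentiable functions of $\eta$ and
$\beta=(\beta_1,\beta_2)$, for small $\eta$ and $\beta$ near any given value.
At $\eta=0$ they do not depend on $\beta$.

(ii) The two free parameters $\beta$ serve to match the wave across a slip. Let
$\chi_s$ describe the crystal with the single slip $x=0$, obtained by continuing
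the upper half-plane periodically in $y$. Take a smooth step $\theta(x)$, equal
to 1 for $x>1$, with $\theta(x)+\theta(-x)=1$. Define
$T_xv=\theta(x)v(x,y)+\theta(-x)v(-x,y)$, and similarly $T_y$. We seek a solution
\begin{equation}
V=T_xB+\eta\Psi,\qquad \Psi=e^{-\gamma y}\psi(x,y),
\end{equation}
where $\psi$ is even in $x$, changes sign under $y\to y+1$, and
$e^{|x|}\psi\in H^1$ on the strip $0<y<1$. With $e^{\gamma y}V=u_0+\eta V_1$,
the wave equation reads
\begin{equation}
LV_1+\left[\Lambda+\chi_s+\eta\Gamma^2-2\Gamma\partial_y\right](u_0+\eta V_1)=0,
\qquad
V_1=\psi+T_x\Big[e^{-\gamma x}b+\frac{e^{-\gamma x}-1}{\eta}\,u_0\Big].
\label{slip}
\end{equation}
The terms without $\psi$ cancel for $|x|>1$, by Eq.~(\ref{bulk}). Therefore the
left side is a continuously differentiable function of $(\psi,\beta,\eta)$ with
values in the space of even $f$ such that $e^{|x|}f\in H^{-1}$. At $\eta=0$ it
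is affine in $(\psi,\beta)$, with the linear part
\begin{equation}
L\left[\psi+(2\theta(x)-1)\sin\pi x\,(\beta_1\cos\pi y+\beta_2\sin\pi y)\right].
\end{equation}
This map is invertible, as one sees by expanding in harmonics of $y$. The
harmonics with wave number $3\pi$ or more are evanescent in $x$, with decrement
at least $\sqrt7\pi>1$, and $L$ is boundedly invertible on them. Each of
$\cos\pi y$ and $\sin\pi y$ leads to an equation $v''+\pi^2v=f$. Its even
solutions differ by multiples of $\cos\pi x$, and at large $|x|$ they equal a
combination of $\cos\pi x$ and $\sin\pi|x|$ plus a remainder in the weighted
space. Exactly one of them has no cosine, and its sine amplitude gives
$\beta_1$ or $\beta_2$.

A second use of the implicit function theorem now yields $\psi(\eta)$ and
$\beta(\eta)$ for which $V$ is an exact solution. This fixes $r$, $\Lambda$, and
$\Gamma$ as functions of $\eta$, and Eq.~(\ref{sec}) gives Eq.~(\ref{par}).

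(iii) For two slips we set
\begin{equation}
U=T_xT_yB+\eta T_y\Psi+\eta T_x\tilde\Psi,\qquad \tilde\Psi(x,y)=\Psi(y,x).
\end{equation}
Then $e^{\gamma(|x|+|y|)}U=u_0+O(\eta)$ uniformly in the local $H^1$ norm.
Define the residual source $f$ by $LU+\eta(\Lambda+\chi)U=\eta f$. Near the
origin $f$ is bounded in $H^{-1}$, because $Lu_0=0$. For $y>1$ we have
$\chi=\chi_s$ and $U=V+\eta T_x\tilde\Psi$, where $V$ is exact and the local
norm of $T_x\tilde\Psi$ is $O(e^{-y})$. Since $U$ has the symmetry of the
square, the local $H^{-1}$ norm of $f$ is everywhere at most
$Ce^{-\max(|x|,|y|)}$.

This source is localized but not small. To make it small, we let it radiate
out to the distance $R$. Let $w_\infty=-G*f$, where $G=\frac14Y_0(k|\bx|)$ is
the real Green function of $L$. Convolution with $G$ maps compactly supported
elements of $H^{-1}$ to locally $H^1$ functions, and $G$ and its derivatives
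decay as $|\bx|^{-1/2}$. So the local $H^1$ norm of $w_\infty$ is at most
$C(1+|\bx|)^{-1/2}$. Put $w_R=\zeta(|\bx|/R)w_\infty$, where $\zeta$ is a smooth
cutoff equal to 1 below $1/2$ and to 0 above 1. Then $\|w_R\|_1\le CR^{1/2}$, and
the residual source of $U_R=U+\eta w_R$ is
\[
f_R=(1-\zeta)f+[\nabla^2,\zeta]w_\infty+\eta(\Lambda+\chi)w_R .
\]
We introduce the weight
\begin{equation}
\rho(x,y)=\frac1{\cosh(2x/R)\cosh(y/R)}.
\end{equation}
Let $R$ be large, with $\eta R\le1$ and $\gamma R\le1/2$. The first term of
$f_R$ is exponentially small in $R$. The other two are supported in
$|\bx|\le R$ and have norms at most $CR^{-1}R^{1/2}$ and $C\eta R^{1/2}$. Thus
\begin{equation}
\|f_R/\rho\|_{-1}\le CR^{-1/2},\qquad e^{\gamma(|x|+|y|)}U_R=u_0+O(\eta).
\label{res}
\end{equation}

(iv) We turn to the coupling of waves to the rings,
$(Kw)_j=I_j(r_c;u_0,w)$. Our aim in steps (iv)--(vi) is to prove that, for all
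large $R$ and all smooth $w$ of compact support,
\begin{equation}
\|\rho w\|_1\le C\left(\|\rho Kw\|+R\,\|\rho Lw\|_{-1}\right).
\label{obs}
\end{equation}
On sequences, $\rho$ acts as $\rho(\bx_j)$. This inequality does not involve
the contrast.

For a plane wave with $|\bxi|=k$ and a cylinder in the first quadrant,
\begin{equation}
(Ke^{i\bxi\cdot\bx})_j=\pm\frac{\pi r_c}{2}\,e^{i\bxi\cdot\bx_j}
\left[P_2+P_4+i(P_3-P_1)\right],\qquad P_\alpha=J_0(r_c|\bxi+\bg_\alpha|).
\label{plane}
\end{equation}
The arguments of $J_0$ lie between 0 and $2kr_c=\mu$, where $J_0$ is strictly
decreasing. Hence $P_1=P_3$ only for $\bxi=\pm\bg_2$, and there
$P_2+P_4=1+J_0(\mu)>0$. So the coupling (\ref{plane}) never vanishes. By
reflection, the same holds in the other quadrants.

For a Bragg wave, $z_\alpha=(Ke^{i\bg_\alpha\cdot\bx})_j$ depends only on the
quadrant, and we regard it as a piecewise constant function $z_\alpha(\bx)$.
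It equals $z$ in the quadrant into which $\bg_\alpha$ points, $\bar z$ in the
opposite quadrant, and $z'$ in the other two, where
\begin{equation}
z=\frac{\pi r_c}{2}\left[1-J_0(\mu)-2iJ_0(\mu/\sqrt2)\right],\qquad
z'=\frac{\pi r_c}{2}\left[1+J_0(\mu)\right].
\label{z}
\end{equation}
Since $J_0(\mu)\approx-0.40$ and $J_0(\mu/\sqrt2)\approx-0.15$, two facts
follow.

(A) The ratio of any two of the numbers $z$, $z'$, $\bar z$ is not real.

(B) The $4\times4$ matrix formed by the $z_\alpha$ in the four quadrants is
invertible. Indeed, it is circulant with first row $(z,z',\bar z,z')$, and its
eigenvalues are $2(\mathrm{Re}\,z\pm z')$ and, twice, $2i\,\mathrm{Im}\,z$.

To separate off the Bragg waves, fix an integer $\ell\ge1$. Let $A_\alpha(\bx)$
be the average of $e^{-i\bg_\alpha\cdot\bx'}w(\bx')$ over the $\ell\times\ell$
square centered at $\bx$, and put
$Mw=\sum_\alpha A_\alpha e^{i\bg_\alpha\cdot\bx}$. The operator $M$ is a bounded
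Fourier multiplier, equal to 1 at each $\bg_\alpha$. We claim that for any
$\sigma>0$
\begin{equation}
\|w-Mw\|_1\le\sigma\|w\|_1+C_{\ell,\sigma}\left(\|Kw\|+\|Lw\|_{-1}\right).
\label{reg}
\end{equation}

First let the rings form the periodic continuation of one quadrant. All four
norms are then invariant under lattice translations, so it suffices to prove
Eq.~(\ref{reg}) for Bloch waves, uniformly in the quasimomentum. If this failed,
there would be Bloch waves with $\|w\|_1=1$, $\|w-Mw\|_1>\sigma$, $Kw\to0$, and
$Lw\to0$, the norms being taken per cell. Their harmonics with $|\bxi|>2k$ tend
to zero in $H^1$, so a subsequence converges. The limit has $Kw=0$ and
$Mw\ne w$, and consists of plane waves with $|\bxi|=k$ that differ by
reciprocal lattice vectors. It cannot be a single wave, by Eq.~(\ref{plane}).
But two different points of the circle $|\bxi|=k$ differ by a reciprocal
lattice vector only if both are among the $\bg_\alpha$. Then $Mw=w$, which is a
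contradiction.

For the crystal with slips, use a partition of unity to split $w$ into four
parts, supported in the regions $|x|,|y|>1$ of the four quadrants, and a part
supported in $\min(|x|,|y|)\le2$. Apply the periodic estimate, with a smaller
$\sigma$, to the first four. This gives Eq.~(\ref{reg}) with $\sigma/2$ in place
of $\sigma$ and an extra term $C_{\ell,\sigma}\|w\|_{H^1(S)}$, where $S$ is the
cross $\min(|x|,|y|)<4$. For $0<\tau<1$ we have
\begin{equation}
\|w\|_{H^1(S)}\le C\tau^{1/4}\|w\|_1+C\tau^{-1}\|Lw\|_{-1}.
\end{equation}
Here the second term bounds the part of $w$ with wave vectors outside the
annulus $||\bxi|-k|<\tau$. The first term bounds the part inside: a line
parallel to an axis meets the annulus in a set of length at most
$C\tau^{1/2}$, and one applies the Cauchy--Schwarz inequality across each arm of
$S$ and Parseval's identity along it. Choosing $\tau$ small proves
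Eq.~(\ref{reg}).

(v) Next we bound the envelopes of the Bragg waves. Define
\begin{equation}
F_\alpha=(\nabla^2+2i\bg_\alpha\cdot\nabla)A_\alpha,\qquad
\Theta=\sum_\alpha z_\alpha A_\alpha,\qquad
E=\|\rho\Theta\|+\sum_\alpha\left(\|\rho\nabla A_\alpha\|+R\|\rho F_\alpha\|\right).
\end{equation}
We will show that for large $R$, and for any four smooth functions $A_\alpha$ of
compact support,
\begin{equation}
\sum_\alpha\|\rho A_\alpha\|\le CE.
\label{env}
\end{equation}

For a real function $W$, integration by parts gives
\[
-\int(\bg_\alpha\cdot\nabla W)|A_\alpha|^2
=\mathrm{Im}\int\bar A_\alpha\left(WF_\alpha+\nabla W\cdot\nabla A_\alpha\right).
\]
Take $W=R\rho^2[2\theta(x/R)-1]\,\mathrm{sign}\,g_{\alpha x}$. Then
$|\nabla W|\le C\rho^2$ everywhere, and
$-\bg_\alpha\cdot\nabla W\ge2\pi(2\tanh2-1)\rho^2>0$ for $|x|\ge R$. This is the
reason for making $\rho$ anisotropic. It follows that
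\begin{equation}
\|\rho A_\alpha\|\le C\|\rho A_\alpha\|_{|x|<R}+CE,
\label{prop}
\end{equation}
and it remains to treat the strip $|x|<R$.

Measure lengths in units of $R$. For integer $n$, let $\Omega_n$ and
$\Omega_n'$ be the discs of radii 2 and 4 centered at $(0,n)$. Let $E_n$ be the
quantity $E$ with $\rho$ replaced by the indicator of $\Omega_n'$. We claim
that for any $\sigma>0$ and $R\ge R_\sigma$ there are constants $c_\alpha^{(n)}$
with
\begin{equation}
\sum_\alpha\|A_\alpha-c^{(n)}_\alpha\|_{\Omega_n}\le
e_n\equiv\sigma\sum_\alpha\|A_\alpha\|_{\Omega_n'}+C_\sigma E_n,\qquad C_\sigma\ge1.
\label{loc}
\end{equation}
Suppose not. Then there is a sequence with $R\to\infty$,
$\sum_\alpha\|A_\alpha\|_{\Omega_n'}=1$, and $E_n\to0$, which stays at a distance
at least $\sigma$ from the constants on $\Omega_n$. We may keep $n$ fixed,
since the geometry is the same for all $n\ge4$, and for all $n\le-4$. In the new
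units, $E_n\to0$ means that in $L^2(\Omega_n')$
\begin{equation}
\Theta\to0,\qquad R^{-1}\nabla A_\alpha\to0,\qquad
(R^{-1}\nabla^2+2i\bg_\alpha\cdot\nabla)A_\alpha\to0.
\label{lim}
\end{equation}
We pass to subsequences freely, and assume that the $A_\alpha$ converge weakly.

Let $X$ and $Y$ be the coordinates along $\bg_1$ and $\bg_2$, measured from the
center of the discs. Put $\Theta_1=z_1A_1+\bar z_1A_3$. By Eq.~(\ref{lim}),
$\bg_\alpha\cdot\nabla A_\alpha\to0$ in $H^{-1}$. Within one quadrant we
therefore have $\partial_X\Theta_1\to0$ and
$\partial_Y\Theta_1=\partial_Y(\Theta-z_2A_2-z_4A_4)\to0$ in $H^{-1}$. Apply
$\|v\|\le C(\|\nabla v\|_{-1}+\|v\|_{-1})$ with a cutoff, and use the compactness
of the embedding of $L^2$ in $H^{-1}$ on bounded sets. This shows that
$\Theta_1$ converges to a constant in $L^2$ on compact subsets of the part of
$\Omega_n'$ in each open quadrant.

Every segment $Y=Y_0$, $|X|<3$, with $|Y_0|\le2$, crosses the slip $x=0$.
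Choose an open interval $J\ni Y_0$ and intervals $D,D'\subset(-3,3)$ such that
the closures of $D\times J$ and $D'\times J$ lie in different open quadrants. A
line parallel to $\bg_1$ cannot visit both the second and the fourth quadrant,
so $z_1$ takes two different values on these rectangles. By (A), the two
corresponding combinations $\Theta_1$ are linearly independent. The weak limits
of $A_1$ and $A_3$ depend on $Y$ only, so they are constant for $Y\in J$. After
subtracting these constants, we have $\Theta_1\to0$ on both rectangles.

Now multiply $A_1$ and $A_3$ by a smooth function of $Y$ supported in $J$. This
preserves the last two relations in Eq.~(\ref{lim}). Let $\hat A_\alpha(X,p)$ be
the Fourier transforms of the products with respect to $Y$. Below, $o(1)$
refers to the $L^2$ norm in $p$ and in $|X|<3$. The part with $|p|>kR$ is
$o(1)$, because $R^{-1}\partial_YA_\alpha\to0$. For $|p|\le kR$ the equation for
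$\hat A_1$ factorizes:
\begin{equation}
R^{-1}(\partial_X-iq_+)(\partial_X-iq_-)\hat A_1=o(1),\qquad
q_\pm=-kR\pm\sqrt{k^2R^2-p^2}.
\end{equation}
Since $|q_-|\ge kR$, the function $v=\hat A_1+(i/q_-)\partial_X\hat A_1$
satisfies $v-\hat A_1=o(1)$ and $(\partial_X-iq_+)v=o(1)$. Integrating in $X$,
and treating $A_3$ in the same way, we get
\[
\hat A_1=a_1(p)e^{iq_+X}+o(1),\qquad \hat A_3=a_3(p)e^{-iq_+X}+o(1).
\]
On the other hand, for all real $q$,
\begin{equation}
\int_{D\cup D'}\left|z_1a_1e^{iqX}+\bar z_1a_3e^{-iqX}\right|^2dX
\ge C_{D,D'}^{-1}\left(|a_1|^2+|a_3|^2\right).
\label{two}
\end{equation}
Indeed, the form on the left is positive definite for $q\ne0$ because the two
exponentials are independent, and for $q=0$ by (A). It is continuous in $q$ and
tends to a positive multiple of $|a_1|^2+|a_3|^2$ as $|q|\to\infty$.

As $\Theta_1\to0$ on the rectangles, Eq.~(\ref{two}) gives $a_1,a_3\to0$ in
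$L^2(dp)$. So the original $A_1$ and $A_3$ converge strongly to constants on a
strip around the segment. Finitely many overlapping strips cover $\Omega_n$, and
the constants agree on the overlaps. The same argument applies to $A_2$ and
$A_4$. This contradiction proves Eq.~(\ref{loc}).

The disc $\Omega_0$ meets all four quadrants, so (B) gives $|c^{(0)}|\le Ce_0$.
Neighboring discs overlap, so $|c^{(n+1)}-c^{(n)}|\le C(e_n+e_{n+1})$. Adding
these bounds from 0 to $n$, we find
\[
e^{-|n|}|c^{(n)}|\le C\sum_me^{-|n-m|}\,e^{-|m|}e_m .
\]
The discs $\Omega_n$ cover the strip, the discs $\Omega_n'$ have bounded overlap,
and $\rho$ is comparable to $e^{-|n|}$ on $\Omega_n'$. Young's inequality for
the convolution and Eq.~(\ref{loc}) thus give, in the original units,
$\sum_\alpha\|\rho A_\alpha\|_{|x|<R}\le C\sigma\sum_\alpha\|\rho A_\alpha\|+C_\sigma E$.
With $\sigma$ fixed and small, this and Eq.~(\ref{prop}) prove Eq.~(\ref{env}).

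(vi) We return to the envelopes of $w$ and take $R\ge\ell$. The gradient of the
averaging kernel is a measure of total mass $O(1/\ell)$, and $F_\alpha$ is the
average of $e^{-i\bg_\alpha\cdot\bx}Lw$. Hence
$\|\rho\nabla A_\alpha\|\le C\ell^{-1}\|\rho w\|$ and
$\|\rho F_\alpha\|\le C\|\rho Lw\|_{-1}$.

The squares of side $3/2$ centered at the $\bx_j$ cover the plane, and each lies
in one quadrant. If the $A_\alpha$ were constant on such a square, $\Theta$ would
equal $(KMw)_j$ there. The Poincar\'e inequality and Eq.~(\ref{ring}) therefore
give $\|\rho\Theta\|\le C\|\rho KMw\|+C\sum_\alpha\|\rho\nabla A_\alpha\|$.
Together with Eq.~(\ref{env}), these bounds yield
\begin{equation}
\|\rho w\|_1\le C\left(\|\rho Kw\|+R\|\rho Lw\|_{-1}
+\ell^{-1}\|\rho w\|_1+\|\rho(w-Mw)\|_1\right).
\end{equation}
For the last term we apply Eq.~(\ref{reg}) to $\rho w$. The commutators of $\rho$
with $M$, $K$, and $L$ contribute at most $C_{\ell,\sigma}R^{-1}\|\rho w\|_1$. We
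fix first a large $\ell$, then a small $\sigma$, and then take $R$ large. All the
terms with $\|\rho w\|_1$ on the right are absorbed, and Eq.~(\ref{obs}) follows.

(vii) We can now choose the radii. We use the duality between observation and
control, which is standard in control theory~\cite{lions}. For a real source
$f$, Eq.~(\ref{obs}) shows that the linear functional
$(\rho K\phi,R\rho L\phi)\mapsto\int f\phi$, with $\phi$ a real test function, is
well defined on a subspace of $\ell^2\oplus H^{-1}$ and has norm at most
$C\|f/\rho\|_{-1}$. The Riesz theorem, applied on the closure of this subspace,
provides a real function $w$ and a real sequence $s$, linear in $f$, such that
\begin{equation}
Lw+K^*s=f,\qquad
\|(w,s)\|_*\equiv R^{-1}\|w/\rho\|_1+\|s/\rho\|\le C\|f/\rho\|_{-1}.
\label{inv}
\end{equation}
Here $K^*s$ is the sum of the ring sources with densities $s_ju_0$. We write
$(w,s)=\mathcal Sf$.

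Substitute $u=U_R+\eta w$ and $h_j=e^{\gamma d_j}s_j$ into Eq.~(\ref{wave}).
With no approximation, it becomes
\begin{equation}
Lw+K^*s=-f_R-\mathcal N(w,s),\qquad
\mathcal N=\left[(\chi_h-\chi)U_R-K^*s\right]+\eta(\Lambda+\chi_h)w.
\label{fix}
\end{equation}
Consider the ball $\|(w,s)\|_*\le\kappa$, where $\kappa=C_1R^{-1/2}$ and $C_1$ is
chosen, by Eqs.~(\ref{res}) and (\ref{inv}), so that
$\|\mathcal Sf_R\|_*\le\kappa/2$. Since $\rho(\bx_j)\le4e^{-d_j/R}$ and
$\gamma R\le1/2$, every point of the ball obeys Eq.~(\ref{h}), and
$|h_j|\le4\kappa$. For large $R$ the radii thus stay in the range of
Eq.~(\ref{ring}), and the cylinders do not touch.

Take two points $(w,s)$ and $(w',s')$ of the ball. The difference of the square
brackets in Eq.~(\ref{fix}), integrated with a test function $\phi$, equals
\[
\sum_j\Big[\int_{r+h_j'}^{r+h_j}I_j(\varrho;U_R,\phi)\,d\varrho
-(s_j-s_j')I_j(r_c;u_0,\phi)\Big].
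\]
By Eqs.~(\ref{ring}) and (\ref{res}), the $j$th term is at most
$C(\kappa+\eta)^{1/2}|s_j-s_j'|$ times the $H^1$ norm of $\phi$ on the $j$th
annulus. The difference of the remaining terms is
$\eta(\Lambda+\chi_h)(w-w')+\eta(\chi_h-\chi_{h'})w'$, and Eq.~(\ref{ring})
bounds the weighted norm of its second part by
$C\eta R\kappa\sup_j|h_j-h_j'|$. Altogether,
\begin{equation}
\left\|[\mathcal N(w,s)-\mathcal N(w',s')]/\rho\right\|_{-1}
\le C\left[(\kappa+\eta)^{1/2}+\eta R\right]\|(w-w',s-s')\|_*.
\end{equation}
Also $\mathcal N(0,0)=0$. For large $R_0$ and small $c_0$, the map
$(w,s)\mapsto-\mathcal S[f_R+\mathcal N(w,s)]$ therefore has Lipschitz constant
at most $1/2$ and takes the ball into itself. Its iterations converge to a
solution of Eq.~(\ref{fix}). Since $\|w/\rho\|_1\le C_1R^{1/2}$, Eq.~(\ref{res})
gives Eq.~(\ref{mode}).

(viii) The frequency lies in the continuum. For $\delta=0$ the second band of the
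square lattice has $\lambda=\pi^2$ at the quasimomentum $(\pi,0)$ and
$\lambda=4\pi^2$ at the zone center. By the minimax principle, the cylinders
change these values by $O(\delta)$, so the band still covers a neighborhood of
$2\pi^2$. Broad packets of Bloch waves, placed far inside a quadrant, show that
this neighborhood also belongs to the essential spectrum of the crystal with
slips and corrections.

To obtain Eq.~(\ref{Q}), let $\chi_N$ describe the crystal with truncated
corrections. The operator $H=-(1+\delta\chi_N)^{-1}\nabla^2$ is nonnegative and
self-adjoint in $L^2$ with the weight $1+\delta\chi_N$, and
$(\sqrt H+\sqrt\lambda)^{-1}$ is bounded from $L^2$ to $H^1$. By duality and
Eqs.~(\ref{mode}) and (\ref{ring}),
\begin{equation}
\|(\sqrt H-\sqrt\lambda)u\|\le C\eta\|(\chi_h-\chi_N)u\|_{-1}
\le C\eta\Big(\sum_{d_j>N}s_j^2\Big)^{1/2}\le C\delta\,e^{-N/R}.
\end{equation}
The field at time $t$ is $\cos(\omega t\sqrt{H/\lambda})\,u$. By the spectral
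theorem it differs from $u\cos\omega t$ by at most $C\omega t\,\delta\,e^{-N/R}$
in norm. Equation~(\ref{mode}) gives $\|u\|\ge(C\delta)^{-1}$, and we arrive at
Eq.~(\ref{Q}).

For $\delta<0$ we interchange $u_0$ and $u_2$, put a minus sign in the
definitions of $T_x$ and $T_y$, and take $\psi$ odd in $x$. Sines and cosines
then exchange their roles in step (ii). In Eq.~(\ref{sec}) $\Gamma$ changes
sign, so that $\gamma$ is again positive. The bracket in Eq.~(\ref{plane}) is
conjugated and $z$ becomes $-\bar z$, which preserves (A) and (B). All the
estimates hold with $|\eta|$ and $|\delta|$ in place of $\eta$ and $\delta$.

{\em Conclusion}.--Light bound to a crossing of phase slips was observed in
Ref.~\cite{szameit}, in an array of coupled waveguides. A corner state
degenerate with the bulk bands was later observed in a waveguide
array as well~\cite{cerjan}. Both systems are described by tight-binding
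models. A low-contrast crystal is in the opposite limit, where light propagates
almost freely in nearly every direction.

We have shown that even in this limit a lattice of circular cylinders can hold a
photon indefinitely. The ceiling (\ref{AR}), derived for identical cylinders,
disappears when their radii are adjusted individually. In contrast to
Refs.~\cite{watts,rivera}, the structure is not separable. In contrast to
Refs.~\cite{vaidya,shi}, it needs no isolated degeneracy and no minimal
contrast, and the existence of the mode is proved for the full wave equation.

The result concerns TM waves in an infinite lossless two-dimensional crystal.
The constants $R_0$, $c_0$, and $C$ come in part from compactness arguments, and
we have not evaluated them. In particular, we do not claim that the construction
extends to $\delta\sim1$. The state is produced by tuning, so in a real sample
its lifetime will be limited by errors in the radii. It would be interesting to
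find out whether the same tuning can also suppress the vertical radiation of a
crystal of finite thickness.

\begin{thebibliography}{99}
\bibitem{yablonovitch} E. Yablonovitch, Phys. Rev. Lett. {\bf 58}, 2059 (1987).
\bibitem{john} S. John, Phys. Rev. Lett. {\bf 58}, 2486 (1987).
\bibitem{hsu} C. W. Hsu, B. Zhen, A. D. Stone, J. D. Joannopoulos, and
M. Solja\v{c}i\'{c}, Nat. Rev. Mater. {\bf 1}, 16048 (2016).
\bibitem{watts} M. R. Watts, S. G. Johnson, H. A. Haus, and J. D. Joannopoulos,
Opt. Lett. {\bf 27}, 1785 (2002).
\bibitem{rivera} N. Rivera {\em et al.}, Sci. Rep. {\bf 6}, 33394 (2016).
\bibitem{xu} Y. Xu, W. Liang, A. Yariv, J. G. Fleming, and S.-Y. Lin,
Opt. Lett. {\bf 29}, 424 (2004).
\bibitem{benalcazar} W. A. Benalcazar and A. Cerjan, Phys. Rev. B {\bf 101},
161116 (2020).
\bibitem{cerjan} A. Cerjan, M. J\"urgensen, W. A. Benalcazar, S. Mukherjee, and
M. C. Rechtsman, Phys. Rev. Lett. {\bf 125}, 213901 (2020).
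\bibitem{vaidya} S. Vaidya, W. A. Benalcazar, A. Cerjan, and M. C. Rechtsman,
Phys. Rev. Lett. {\bf 127}, 023605 (2021).
\bibitem{shi} M. Shi, S. Vaidya, A. Ghorashi, S. G. Johnson, and
M. Solja\v{c}i\'{c}, arXiv:2607.23281 (2026).
\bibitem{AR} V. M. Apalkov and M. E. Raikh, arXiv:cond-mat/0209657;
Phys. Rev. Lett. {\bf 90}, 253901 (2003).
\bibitem{johnson} S. G. Johnson, S. Fan, A. Mekis, and J. D. Joannopoulos,
Appl. Phys. Lett. {\bf 78}, 3388 (2001).
\bibitem{akahane} Y. Akahane, T. Asano, B.-S. Song, and S. Noda,
Nature {\bf 425}, 944 (2003).
\bibitem{nazarov} S. A. Nazarov, Comput. Math. Math. Phys. {\bf 52}, 448 (2012).
\bibitem{lions} J.-L. Lions, SIAM Rev. {\bf 30}, 1 (1988).
\bibitem{szameit} A. Szameit, M. I. Molina, M. Heinrich, F. Dreisow, R. Keil,
S. Nolte, and Yu. S. Kivshar, arXiv:1004.3728 (2010).
\end{thebibliography}

\end{document}
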